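\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\para}{\paragraph}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Complexity of Permuting without Bank Conflicts on GPUs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time needed to permute $n=mw$ items with $w$ processors and $w$ memory banks when two processors may never access the same bank at once. Afshani and Sitchinava gave a randomized algorithm with expected time $O(m\log\log\log_m w)$ for $m$ at least polylogarithmic in $w$. We solve the problem deterministically in $O(m+\log w)$ time, which is optimal in their entire range.

Linear time is not possible for every shape of the input. For all $m$ and $w$, we show that the randomized complexity is
\[
\Theta\bigl(m+\min\{m\log\log m,\ \log\log w\}\bigr),
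\]
and the bound $O(m\log\log m)$ is attained deterministically. We also show that $w$-way partitioning needs $\Omega(\log\log w)$ time for every $m\ge2$, which separates it from permuting.
\end{abstract}

\centerline{{\bf Keywords}: GPU, bank conflicts, permutation, routing, lower bounds.}

\section{Introduction}

The shared memory of a GPU is divided into $w$ banks, and the $w$ threads of a warp access it in lockstep. Requests that meet in one bank are served one after another. Avoiding these \emph{bank conflicts} is a scheduling problem, and it becomes difficult when the addresses are part of the input: the threads must discover a schedule without causing a conflict in the process. We study the cost of doing so.

\para{Model of Computation.}
We use Nakano's discrete memory machine~\cite{Nak} with unit latency, as in~\cite{AS}. The input is a $w\times m$ matrix whose rows are the banks, and $n=mw$. Each row also has scratch space and is associated with one processor. In a step, a processor performs a constant number of operations on words of $\Theta(\log n)$ bits and accesses at most one word, in any row. The \emph{Conflict Avoidance Condition} (CAC) forbids two accesses to the same row in one step. A randomized algorithm must respect CAC for every outcome of its coins. The running time is the number of steps until the last processor halts. We write $[k]=\{0,\dots,k-1\}$. Logarithms are binary and are taken to be at least $1$.

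\para{Problems of interest.}
Every item consists of a label and a word of data.

$\bullet$ \textit{Permutation}: The labels are the elements of $[w]\times[m]$, each occurring once. The item labeled $(i,j)$ must be placed in cell $j$ of row $i$. We call $i$ its \emph{destination} and $j$ its \emph{color}.

$\bullet$ \textit{Partition}: Only the destinations are given, each occurring $m$ times. The order within a row is arbitrary.

\noindent Both problems need $\Omega(m)$ time, since only $w$ cells can be written in a step.

\para{Prior work.}
A permutation known in advance can be performed in $O(m)$ time~\cite{Nak}. For the problems above, Afshani and Sitchinava~\cite{AS} obtained $O(m\log n)$ time by sorting, and $O(m\log_m^3w)$ time for partitioning when $m\le w$ is not too small. Their main theorem solves the permutation problem in $O(m\log\log\log_m w)$ expected time when $m$ is at least a sufficiently large power of $\log w$. They suggested that partitioning may be the harder problem. We know of no later improvement of these bounds. The same obstacle arises in the low-bandwidth model of distributed computing, where Gupta, Suomela and Vahidi~\cite{GSV} recently used an $O(m\log n)$ sorting routine.

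More is known in models with weaker constraints. Lenzen~\cite{Len} routes in a constant number of rounds on the congested clique, which corresponds to $m=w$. On the optical communication parallel computer, collisions are allowed and colliding messages are lost. There, $m$ messages per processor can be routed in $O(m+\log\log w)$ randomized time~\cite{GJLR}, and two messages per processor need $\Omega(\sqrt{\log\log w})$ time~\cite{GJM}. That algorithm produces collisions, so it does not respect CAC.

\para{Our Contributions.}
We prove the following results.

$\bullet$ \textit{Permutation, upper bounds}: We give deterministic algorithms with times $O(m+\log w)$ and $O(m\log\log m)$, and a randomized algorithm with time $O(m+\log\log w)$. All three work for all $m$ and $w$ (Theorems~\ref{thm:det}, \ref{thm:rand} and~\ref{thm:narrow}).

$\bullet$ \textit{Permutation, lower bound}: Every algorithm needs $\Omega(m+\min\{m\log\log m,\log\log w\})$ expected time, which matches the upper bounds (Theorem~\ref{thm:main}). We do not assume that items are indivisible.

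$\bullet$ \textit{Partition}: We give a deterministic $O(m\log_m w)$ algorithm for $m\ge\log w$ (Corollary~\ref{cor:sort}), and an $\Omega(\log\log w)$ lower bound for $m\ge2$ (Theorem~\ref{thm:part}). Thus partitioning is asymptotically harder than permuting when $m\ge 2$ and $m\log\log m=o(\log\log w)$.

Two questions remain open. The deterministic bounds for permutation are optimal when $\log w=O(m)$ or $\log\log w=\Omega(m\log\log m)$, but between these ranges they may be off by a factor of up to $\log\log m$. We also do not determine the complexity of partitioning.

\section{Permuting and Partitioning}\label{sec:basic}

Our permutation algorithms allow some input cells to be empty. We may therefore round $m$ up to a power of four. We round $w$ up in the same way, letting each row simulate at most four rows with constant slowdown. A \emph{square} is an aligned group of $m$ consecutive rows. It can be transposed in $O(m)$ time by $m$ cyclic shifts. The first lemma is the delivery rule used in~\cite{AS}.

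\begin{lemma}\label{lem:direct}
Let $c$ map labels to $[m]$, be computable in constant time, and be injective on the labels of each destination. If every row holds at most $h$ items with each value of $c$, all items can be delivered in $O(hm)$ time.
\end{lemma}
\begin{proof}
Each row sorts its items by $c$ with counting sort. Devote $h$ steps to each value. Items with the same value have different destinations.
\end{proof}

The next lemma combines the dealing step of~\cite{Lei,BHJ} with a grid decomposition as in~\cite{Len}.

\begin{lemma}\label{lem:small}
Consider $q^2\le m$ rows, each of which is the origin and the target of $O(m)$ items. The items can be moved to their target rows in $O(m)$ time.
\end{lemma}
\begin{proof}
To \emph{deal} among $q$ rows by a key in $[q]$, each row sorts by the key and sends its $z$-th item to row $z\bmod q$. This takes $q$ cyclic shifts of $O(m/q)$ steps each. A row with $a$ items of some key sends at most $a/q+1$ of them to each row.

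First suppose that there are only $q$ rows. After dealing by target, each row holds $O(m/q+q)=O(m/q)$ items for each target, and $q$ more shifts finish the job. Now arrange $q^2$ rows in a $q\times q$ grid. Within each horizontal line, deal by the horizontal line of the target. Every vertical line then holds $O(qm)/q+q^2=O(m)$ items for each horizontal line. Apply the first case within the vertical lines and then within the horizontal lines.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose $w\ge m$ and each row holds $O(m)$ records with keys in $[m]$. In $O(m+\log w)$ time, each record can learn its rank, in row-major order, among the records with its key, and each row can learn the number of records with every key.
\end{lemma}
\begin{proof}
Each row counts its keys. Transpose the counts in every square, so that row $j$ of a square holds that square's counts for key $j$. Compute prefix sums within each row, and then across the $w/m$ rows responsible for key $j$. Different keys use disjoint rows, so the latter, together with a broadcast of the total, takes $O(\log w)$ time. Transpose the results back.
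\end{proof}

If $w\le m$, Lemma~\ref{lem:small} solves both of our problems. For $w>m$ we permute as follows.
\begin{enumerate}
\item Within each square, cut the items of each color into \emph{parcels} of $m$ items, the last one possibly smaller. Gather each parcel in one row, with at most two parcels per row.
\item Rank the parcels of each color over the whole matrix, starting from $0$.
\item Send the parcel of color $j$ and rank $z$ to row $j$ of square $\lfloor z/2\rfloor$.
\item Transpose every square, once for the even ranks and once for the odd ranks, and deliver the items.
\end{enumerate}

\begin{theorem}\label{thm:det}
The permutation problem can be solved deterministically in $O(m+\log w)$ time.
\end{theorem}
\begin{proof}
A square has at most $m$ full and $m$ partial parcels, so step 1 takes $O(m)$ time by Lemmas~\ref{lem:small} and~\ref{lem:rank}. Step 2 is Lemma~\ref{lem:rank}. A color has at most $w/m$ full and $w/m$ partial parcels, so the targets in step 3 exist. We perform step 3 in four rounds of $O(m)$ steps, according to the parity of $z$ and to whether the parcel is its sender's first or second. Within a round the targets are distinct. After the transpositions, each row has at most two items of each color, and Lemma~\ref{lem:direct} applies.
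\end{proof}

\begin{corollary}\label{cor:sort}
For $w\ge m$, items with keys in $[m]$ can be sorted stably in $O(m+\log w)$ time. Hence the partition problem can be solved in $O((m+\log w)\lceil\log_m w\rceil)$ time.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:rank} gives each item its position in the sorted order, and Theorem~\ref{thm:det} moves it there. For partitioning, apply radix sort in base $m$.
\end{proof}

\section{A Randomized Algorithm for Permutation}\label{sec:rand}

\para{Intuition and Summary.}
Only the global ranking in step 2 costs more than $O(m)$. We let every parcel apply to a small region, chosen through a random one of its own labels, and rank the applications within each region.

\para{Preprocessing phase.}
Let $R$ be the least power of four with $R\ge12m^2\log w$. If $m\ge\log w$ or $R\ge w$, Theorem~\ref{thm:det} already takes $O(m+\log\log w)$ time. Otherwise divide the matrix into \emph{regions} of $R$ rows and sort each region by color. At most $m$ nonempty rows of a region fail to consist of $m$ items of one color. Spread their at most $m^2\le R$ items over the region, one per row, and deliver them by Lemma~\ref{lem:direct}. Every nonempty row is now a full parcel.

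\para{Communication.}
Each parcel picks one of its labels $(i,j)$ uniformly at random and writes an application in scratch cell $j$ of row $i$, using Lemma~\ref{lem:direct}. Each region ranks the applications of each color, and the parcels read their ranks with the same schedule. Parcels of rank below $2R/m$ then perform steps 3 and 4, using the squares of the region to which they applied. Afterwards, any row that still has a parcel delivers it in $O(m^2)$ time by Lemma~\ref{lem:direct}. The other rows halt.

\para{Correctness and Running Time.}
CAC holds for all random choices. A region is the destination of at most $R$ labels of color $j$. Its number of applications of color $j$ is therefore a sum of independent indicators, one per parcel, with mean at most $R/m$. By the Chernoff bound it exceeds $2R/m$ with probability at most $e^{-R/(3m)}\le w^{-4}$. There are at most $w$ pairs of a region and a color, so the slow last stage is needed with probability at most $w^{-3}$. The rest takes $O(m+\log R)$ time.

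\begin{theorem}\label{thm:rand}
The permutation problem can be solved in $O(m+\log\log w)$ time, in expectation and with probability at least $1-w^{-3}$.
\end{theorem}

\section{A Deterministic Algorithm for Narrow Matrices}\label{sec:narrow}

We now remove the dependence on $w$. The constants in this section are large. By Lemma~\ref{lem:direct} and Theorem~\ref{thm:det}, we may assume that $m$ exceeds a large constant and that $w>2^m$.

\para{Intuition and Summary.}
Under the rule of Lemma~\ref{lem:direct}, a row with items of one color delivers only one item in $m$ steps. That item can introduce the row to rows with other colors, and these rows can lend each other their idle steps. More items then reach their destinations and make more introductions. If one item in $d$ can reach its destination, a round of $O(m)$ time improves this to about one in $d^{1/10}$.

\para{Preprocessing phase.}
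Fix $3\le\kappa\le\log m$ and use regions of $R=m^\kappa$ rows. Let $i_1,\dots,i_\kappa$ be the lowest base-$m$ digits of $i$. The \emph{type} of label $(i,j)$ is $(c_0,\dots,c_\kappa)$, where $c_0=j$ and $c_a=(j+i_a)\bmod m$. Each $c_a$ can be used in Lemma~\ref{lem:direct}, and the labels destined for one region have distinct types.

Radix sort every group of $m^{\kappa+2}$ rows by type. At most $m^{\kappa+1}$ nonempty rows of a group are mixed or incomplete, and we deliver their items as in Section~\ref{sec:rand}. After $O(\kappa m)$ time, each nonempty row holds $m$ items of a single type.

\para{Bundles and agents.}
For a power of two $d\le m$, cut each row into \emph{bundles} of $d$ consecutive items. The first item of a bundle is its \emph{leader}. A \emph{circuit for $d$} is a recorded conflict-free schedule of $O(m)$ steps that carries a record from every leader to that leader's destination. It can be replayed forwards or backwards. Lemma~\ref{lem:direct} gives a circuit for $d=m$.

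Every row simulates $2m/d$ virtual processors, called \emph{agents}: one for each possible bundle, and $m/d$ spares. A region thus has at most $P=Rm/d\ge m^3$ bundles and exactly $P$ spare agents. In an \emph{agent step}, every agent sends and receives at most one message. This is a permutation problem with $2m/d$ columns.

\para{Sampling.}
We use the following extractor.

\begin{theorem}[Guruswami, Umans and Vadhan~\cite{GUV}]\label{thm:guv}
For all $2b\le\ell$ and $\varepsilon>0$ there is a polynomial-time computable function $h:\{0,1\}^\ell\times\{0,1\}^s\to\{0,1\}^b$, with $s=O(\log(\ell/\varepsilon))$, such that the following holds. If $X$ is uniform on a set of at least $2^{2b}$ strings and $Y$ is an independent uniform seed, then $h(X,Y)$ is within statistical distance $\varepsilon$ of uniform.
\end{theorem}

Let $g$ be the least power of two with $g\ge d^{1/10}$. Take $b=\log m$, $\ell=O(\log^2m)$ and $\varepsilon=d^{-\alpha}$. For a small constant $\alpha\le1/10$ and a large constant $C$, there are at most $g$ seeds whenever $d\ge\log^Cm$. By repeating seeds we may assume that there are exactly $g$. Every $\ell$-bit \emph{name} $x$ then has $g$ \emph{samples} $h(x,0),\dots,h(x,g-1)\in[m]$. As observed by Zuckerman~\cite{Zuc}, applying the extractor property to the set of exceptional names gives:
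\begin{equation}\label{eq:sample}
\text{for each } Z\subseteq[m],\text{ fewer than } m^2 \text{ names have more than } (|Z|/m+\varepsilon)g \text{ samples in } Z.
\end{equation}
Note that $1/m\le\varepsilon\le1/40$.

\begin{lemma}\label{lem:approve}
Given at most $N$ distinct names, where $N\ge m^3$, we can approve at least $(1-3\varepsilon)g$ samples of each name so that each value is taken by at most $3gN/m$ approved samples.
\end{lemma}
\begin{proof}
Let $Z$ be the set of values taken by more than $2gN/m$ samples, and let $z=|Z|/m$. By~\eqref{eq:sample}, $2gNz\le gN(z+\varepsilon)+gm^2$, so $z\le2\varepsilon$. Approve all samples outside $Z$. Also approve all samples of the names with more than $3\varepsilon g$ samples in $Z$. These add at most $gm^2\le gN/m$ samples.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\log^Cm\le d\le m$. Suppose that we have a circuit for $d$ and that an agent step takes $O((m/d)\log m)$ time.
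\begin{enumerate}
\item[(a)] If $\kappa\ge\lceil2/\alpha\rceil$, we can build a circuit for $g$ in $O(m)$ time. Its length is at most an absolute constant times $m$.
\item[(b)] If $\kappa\ge\log d$, we can deliver all items in $O(m\log d)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Each bundle delivers $p$ \emph{pieces} of $d/g$ items, using the coordinates $c_0,\dots,c_k$. In (a), $p=1$, $k=\lceil2/\alpha\rceil$, and the piece consists of copies of every $g$-th item. In (b), $p=g$ and $k=\log d$.

\para{Teams.}
The \emph{team} of a region $D$ consists of its spare agents and the agents of the $M$ bundles whose leaders are destined for $D$. These bundles have distinct types. Their agents send their addresses along the circuit. Using Section~\ref{sec:basic}, $D$ arranges the team in a list and returns to each member its rank, the value $M$, and the addresses of its two neighbors. By pointer jumping, each member learns the addresses of the members whose ranks differ from its own by a power of two.

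A team has $2^{O(\log^2m)}$ members. With $x$ records per member, it can now compute prefix sums and run Batcher's odd-even mergesort~\cite{Bat} in $x\log^{O(1)}m$ agent steps. The agents located in one region can do the same. All counting and assigning below uses a constant number of these operations per coordinate.

\para{Tickets.}
Name each bundle by its type and its index in the region that holds it. Names are distinct within each region and within each team. Every region applies Lemma~\ref{lem:approve}, with $N=P$, to the bundles it holds. An approved sample of value $v$ becomes a \emph{ticket} of value $v$, issued by that region and given to the bundle's team. In addition, $D$ issues $gP/m$ tickets of every value to its own team, through its spare agents. A region issues at most $4gP/m=4gR/d$ tickets of each value.

Let $M'=\max\{M,P\}$. A value is \emph{poor} for the team if the team has fewer than $gM'/(2m)$ tickets of that value. If $M\le P$, no value is poor. Otherwise let $z$ be the fraction of poor values and apply~\eqref{eq:sample} to their complement. All but $m^2$ of the bundles bring at least $(z-4\varepsilon)g$ tickets with poor values. Hence $M(z-4\varepsilon)-m^2\le zM/2$, and $z\le10\varepsilon$.

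\para{Choosing coordinates.}
For $1\le a\le k$, call a value $v$ \emph{unusable for $a$} if it is poor or if more than $4gM'/m$ pieces of the team have $c_a=v$. The fraction of such values is at most $\beta=10\varepsilon+p/(4g)$. In (a) we have $\beta\le d^{-\alpha/2}$, and in (b) we have $\beta\le1/2$. In both cases $\beta^k\le1/d$.

A piece chooses the first $a\ge1$ for which its value $c_a$ is usable. If there is none, it chooses $a=0$. For each value of $c_0$, at most $\beta^kR\le R/d$ types have no usable coordinate. Since the bundles have distinct types, at most $gR/d=gP/m$ pieces with this value choose $0$. Therefore, for every $a$, the team can assign each piece that chose $a$ a ticket of value $c_a$, using each ticket at most eight times. The region that issued the ticket is the \emph{host} of the piece.

\para{Communication.}
Handle $a=0,\dots,k$ in turn. For a fixed $a$, a region sends at most $gP$ pieces and hosts at most $32gP$. Name each piece by its index among the pieces of its sending region and its index among the pieces of its host. The team exchanges these indices between the agent of the piece and the agent of its ticket. Both regions apply Lemma~\ref{lem:approve} with $N=32gP$, and the approvals are exchanged in the same way. As in the majority technique of~\cite{UW}, the two approved sets overlap: they share at least $(1-6\varepsilon)g\ge g/2$ samples.

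Split the piece into $g/2$ parts of $2d/g^2$ items, give each part a different shared sample, and tag its items with that sample's value. For each tag, a region sends at most
\[
\frac{3g\cdot32gP}{m}\cdot\frac{2d}{g^2}=192R
\]
items, and receives at most as many. By prefix sums over the parts, each end assigns these items distinct pairs of a row and a slot in $[192]$. The sender moves the items to their sending rows with Theorem~\ref{thm:det}. We then make one transfer for every combination of a tag, a sending slot and a receiving slot. This takes $O(m)$ time and respects CAC.

A host now has at most $8\cdot(4gR/d)\cdot(d/g)=32R$ items with each value of $c_a$. Using Section~\ref{sec:basic}, it spreads them so that each row has at most $32$ of each value, and delivers them by Lemma~\ref{lem:direct}. In case (a), the recorded moves of the items form the new circuit. They do not use the old circuit.

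\para{Running time.}
For each coordinate, the operations on regions take $O(m+\log R)=O(m)$ time. An agent handles $O(g^2)$ control records and evaluates $h$ at most $O(g^2)$ times. The agents therefore take $(m/d)g^2\log^{O(1)}m$ time, which is $O(m)$ for large enough $C$.
\end{proof}

\begin{theorem}\label{thm:narrow}
For all $m$ and $w$, the permutation problem can be solved deterministically in $O(m\log\log m)$ time.
\end{theorem}
\begin{proof}
First take $\kappa=\log m$ and $d=m$. An agent step takes $O(1)$ time by Lemma~\ref{lem:direct}, so Lemma~\ref{lem:level}(b) gives an $O(m\log m)$ algorithm for all $m$ and $w$. This algorithm performs an agent step in $O((m/d)\log m)$ time for every $d$.

Now take $\kappa=\lceil10C\log\log m\rceil$ and start with $d=m$. While $g\ge\log^Cm$, apply Lemma~\ref{lem:level}(a) and replace $d$ by $g$. After $O(\log\log m)$ rounds we have $\log^Cm\le d\le\log^{10C}m$, and Lemma~\ref{lem:level}(b) finishes in $O(m\log\log m)$ time.
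\end{proof}

\section{Lower Bounds for Permutation and Partition}\label{sec:lower}

Fix a deterministic algorithm that respects CAC on all inputs, and stop it after $T$ steps. We assume $2\le m\le T\le c\log\log w$ for a small constant $c$. A quantity is \emph{tame} if it is at most $2^{2^{O(T)}}$, with an absolute constant. A tame quantity raised to the power $2^{O(T)}$ is tame. For small enough $c$, all the tame quantities below are less than $w^{1/10}$.

\para{Intuition and Summary.}
Before an item can be delivered, some processor must use its label to make a first contact with the surroundings of its destination. We will say that the item \emph{fires}. Two labels cannot both be entitled to fire into the same row in the same step, so a typical label can fire at only $O(T/m)$ different times. An adversary can then overload a part of the machine with labels that need the same steps. Each additional firing time squares the overload that the adversary must create, and the overload is limited to about $m$. This leads to $T/m=\Omega(\log\log m)$.

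An overloaded part of a real machine can get help from its neighbors. We therefore do the counting on many copies of the machine, joined so that they look locally like one machine, in the spirit of the covering arguments of Angluin~\cite{Ang}. The three lemmas of this section are proved in the appendix.

\para{Transcripts.}
An input is a bijection $\pi$ from the $n$ positions to the $n$ labels. The data of an item is its initial position. We merge each row and its processor into a \emph{node}, and refer to an access as a \emph{call}. The \emph{transcript} of a node at time $0$ lists its index and its labels. At time $t$, it consists of the transcripts at time $t-1$ of the node, of the node it calls in step $t$, and of its caller in step $t$, with blanks for absent calls.

A transcript determines the state of the processor and the contents of the row. It thus \emph{names} the row to be called next, if any, or, at time $T$, the $m$ positions stored as output. A transcript that occurs on no input names nothing. Label $x$ is \emph{lost} if its destination does not name $\pi^{-1}(x)$ at time $T$.

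\para{Locality.}
Consider the graph on the rows, positions and labels that joins each position to its row and each label to its destination. The pairs $\{p,\pi(p)\}$ are the \emph{links} of $\pi$.

\begin{lemma}\label{lem:local}
We can adaptively expose at most $w/2$ links and, depending only on these, extend this graph to a graph $G$ of tame maximum degree with the following property. On every input $\pi$ containing the exposed links, the two ends of every call are at distance at most $\rho=9^T$ in $G\cup\pi$.
\end{lemma}

Fix an outcome of the exposure and add the exposed links to $G$ as ordinary edges. From now on all inputs contain them. The other positions and labels are \emph{free}, and we use the word link only for these. A uniformly random input induces a uniformly random bijection between them.

\para{Worlds.}
A \emph{filling} is a map, not necessarily injective, from free positions to free labels. A \emph{world} consists of countably many copies of $G$, each with a filling. A free position in a copy is an \emph{item}, labeled by the filling. A free label vertex in a copy is a \emph{socket}. The world also has a perfect matching of \emph{links}, which joins every item with label $x$ to a socket for $x$ in some copy. A vertex of a copy \emph{projects} to the corresponding vertex of $G$.

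We run the algorithm in a world as follows. We keep track of the copy of each node in a transcript, but the algorithm does not see it. The \emph{items of a transcript} are the items of its nodes. Its \emph{anchors} are its nodes and, for each of its items, the destination of the item's label in the copy to which the item is linked. Anchors are ordered by their place in the transcript.

If a transcript names row $b$, take the first anchor whose projection is within distance $\rho+1$ of $b$ in $G$. The call goes to $b$ in the copy of that anchor. If there is no such anchor, no call is made. Calls that collide are treated as absent in the transcripts. If the chosen anchor comes from an item, the call \emph{uses} the item's link, whether or not it collides. An item and its link \emph{fire} at the first use. The firing time is $\infty$ if there is no use.

Put $L=2^T(\rho+4)$. Induction, with the recurrence $L_t=2L_{t-1}+\rho+4$, shows:
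\begin{quote}
$(*)$ Every call spans distance at most $L$. Every node in the transcript of $u$ is joined to $u$ by a path of length at most $L$ whose links have already fired and belong to items of that transcript.
\end{quote}
The execution consults the far end of a link only when the link is used. Thus, rewiring links that do not fire before step $t$ changes no transcript before step $t$ and no firing time up to $t$.

\para{Sources and sinks.}
Suppose that an item with label $x$ has firing time $t$ in a world $W$. Take duplicates $W_1,W_2,\dots$ of $W$, and relink this item of $W_{i+1}$ to the corresponding socket of $W_i$. The item of $W_1$ is left unlinked. We call the result a \emph{$t$-source} for $x$. Whichever socket for $x$ we attach it to, no outside node can call into the source before its link is used. So every $W_i$ behaves as $W$ before step $t$, and the attached item fires at time $t$, by a call to the same row of $G$ as in $W$.

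Relinking in the other direction, from $W_i$ to $W_{i+1}$, leaves one socket for $x$ vacant. We call this a \emph{sink}. It has no effect on the rest of a world until the item attached to it fires.

\para{Random fillings.}
We draw fillings one after another. Each is a uniformly random arrangement of a multiset of free labels with multiplicities at most $m$. The multiset may depend on the earlier fillings. The \emph{pool} is the set of all pairs of a position and a label that occur in the fillings.

\begin{lemma}\label{lem:pool}
Suppose that the number of fillings has a tame bound. There is a tame $\Lambda$ such that $\Pr[X\subseteq\text{pool}]\le(\Lambda/n)^{|X|}$ for every set $X$ of at most $n/4$ pairs. Moreover, the pool determines a set of \emph{bad} vertices of $G$, of tame expected size, such that the worlds built from these fillings satisfy the following.
\begin{enumerate}
\item[(a)] Suppose that $x$ is not bad and an item with label $x$ never fires in a world. Then a tame number of links of that world project to a matching $X_x$ such that $x$ is lost on every input containing $X_x$.
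\item[(b)] Suppose that row $b$ is not bad. For each $t$, there is at most one label whose items can fire at step $t$ by a call to $b$, over all these worlds.
\end{enumerate}
\end{lemma}

\para{The adversary.}
We maintain a list of worlds. Initially it contains one copy of $G$ with a random bijective filling. Let $\sigma(x)\subseteq\{1,\dots,T,\infty\}$ be the set of firing times of the items with label $x$ in the listed worlds, and let $d(x)=\max\sigma(x)$. An item with label $x$ in a new world is \emph{surprising} if its firing time is not in $\sigma(x)$.

\begin{lemma}\label{lem:grow}
Let $T\le cm\log\log m$. There is a tame $Z$ with the following property. Suppose that
\begin{enumerate}
\item[(i)] each $t\le T$ belongs to $\sigma(x)$ for at most $2w$ labels, and
\item[(ii)] at least $n/10$ labels have $d(x)\le T$.
\end{enumerate}
Then, drawing a tame number of new fillings, and whatever their outcomes, we can build a world in which at least $n/Z$ labels have a surprising item.
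\end{lemma}

To return to uniformly random inputs we need one more known result.

\begin{theorem}[Dafni, Filmus, Lifshitz, Lindzey and Vinyals~\cite{DFLLV}]\label{thm:tree}
If a Boolean function of a permutation $\pi$ is a polynomial of degree $r$ in the indicators of the events $\pi(p)=x$, then it has a decision tree of depth $r^{O(1)}$ whose queries ask for values $\pi(p)$ and $\pi^{-1}(x)$.
\end{theorem}

\begin{theorem}\label{thm:main}
The optimal expected time for the permutation problem is $\Theta(m+\min\{m\log\log m,\log\log w\})$.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:rand} and~\ref{thm:narrow} give the upper bound. Let $T=\lfloor c\min\{m\log\log m,\log\log w\}\rfloor$. If $T<m$, the trivial lower bound suffices. Otherwise we show that a deterministic algorithm loses a label on at least half of all inputs. Fixing the coins and averaging then gives the bound for randomized algorithms.

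Apply Lemma~\ref{lem:grow} and add the new world to the list, for as long as (i) and (ii) hold. Each application increases $\sum_x|\sigma(x)|\le(T+1)n$ by at least $n/Z$. Hence the total number of fillings is tame, and Lemma~\ref{lem:pool} applies. With probability at least $1/2$, the number of bad vertices is tame. In that case only a tame number of labels have a destination within distance $\rho+1$ of a bad row, so Lemma~\ref{lem:pool}(b) shows that (i) holds at the end. Therefore (ii) fails, and at least $n/2$ labels satisfy the hypothesis of Lemma~\ref{lem:pool}(a).

For each free label $x$, define a random input $\pi_x$. Run the above process. If Lemma~\ref{lem:pool}(a) applies to $x$, extend $X_x$ uniformly at random to an input. Otherwise choose a uniformly random input. Then
\[
\sum_x\Pr[x\text{ is lost on }\pi_x]\ge n/4 .
\]
For a uniformly random input $\pi$ and a matching $X$ of tame size between free positions and labels,
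\begin{equation}\label{eq:spread}
\Pr[X\subseteq\pi_x]\le\sum_{X'\subseteq X}(\Lambda/n)^{|X'|}(2/n)^{|X\setminus X'|}\le(\Lambda+2)^{|X|}\Pr[X\subseteq\pi].
\end{equation}

Next we use the polynomial method, as for exclusive-write PRAMs~\cite{DKR}. The indicator that a node has a given transcript at time $t$ has degree at most $m3^t$. Indeed, it is a product of at most three factors from time $t-1$, and by CAC the factor for an absent caller is $1$ minus the sum of the indicators of all transcripts that call the node. The event that $x$ is lost thus has degree at most $m3^T+1$. By Theorem~\ref{thm:tree} it has a decision tree of depth $D=2^{O(T)}$. Sum~\eqref{eq:spread} over the leaves at which $x$ is lost, and then over $x$. The number $Y$ of lost labels on $\pi$ satisfies
\[
\mathbb E[Y]\ge\frac{n}{4(\Lambda+2)^D},
\]
and the denominator is tame. This holds for every outcome of the exposure, so it also holds for a uniformly random permutation of all $n$ labels.

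Finally, compare the executions on two inputs that differ by a transposition. A node whose transcripts differ affects only itself, its callers and its callees in the two executions. So at most $2\cdot5^T$ final transcripts differ, and $Y$ changes by at most $\Delta=2m5^T+2$. Revealing $\pi$ one position at a time gives a martingale for $Y$ with differences at most $\Delta$. Thus $\operatorname{Var}Y\le n\Delta^2$, and Chebyshev's inequality gives $\Pr[Y=0]\le1/2$.
\end{proof}

\begin{theorem}\label{thm:part}
For every $m\ge2$, the partition problem requires $\Omega(m+\log\log w)$ expected time.
\end{theorem}
\begin{proof}
We may assume $m\le T=\lfloor c\log\log w\rfloor$. Run a deterministic partitioning algorithm on permutation inputs, hiding the colors from it. Suppose that it loses no label on at least half of the inputs, and fix an outcome of the exposure for which this remains true. Draw two independent uniform bijective fillings, and let $W_1,W_2$ be the corresponding worlds with one copy each.

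At least $w/2$ destinations have only free labels. The expected number of destinations within distance $\rho+1$ of a bad vertex is tame. So we can fix two free labels $x\ne x'$ with a common destination for which this event has probability at most $n^{-1/2}$. By Lemma~\ref{lem:pool}(a), $x$ fires in $W_1$ with probability at least $1/4$.

When $x$ fires, record the time and the least row called through its link at that time. This pair has a tame number $N$ of possible values. The algorithm and the anchor rule treat $x$ and $x'$ alike, so the pair for $x'$ in $W_2$ is independent and has the same distribution. The two pairs exist and are equal with probability at least $1/(16N)>n^{-1/2}$. This contradicts Lemma~\ref{lem:pool}(b). Averaging over the coins completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} P. Afshani and N. Sitchinava. Sorting and permuting without bank conflicts on GPUs. ESA 2015. arXiv:1507.01391.
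\bibitem{Ang} D. Angluin. Local and global properties in networks of processors. STOC 1980.
\bibitem{BHJ} D. A. Bader, D. R. Helman and J. J\'aJ\'a. Practical parallel algorithms for personalized communication and integer sorting. ACM J. Exp. Algorithmics 1, 1996.
\bibitem{Bat} K. E. Batcher. Sorting networks and their applications. AFIPS Spring Joint Computer Conference, 1968.
\bibitem{DFLLV} N. Dafni, Y. Filmus, N. Lifshitz, N. Lindzey and M. Vinyals. Complexity measures on the symmetric group and beyond. ITCS 2021. arXiv:2010.07405, Theorem 1.1.
\bibitem{DKR} M. Dietzfelbinger, M. Kuty{\l}owski and R. Reischuk. Exact lower time bounds for computing Boolean functions on CREW PRAMs. J. Comput. Syst. Sci. 48, 1994.
\bibitem{GJLR} L. A. Goldberg, M. Jerrum, T. Leighton and S. Rao. A doubly logarithmic communication algorithm for the completely connected optical communication parallel computer. SPAA 1993.
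\bibitem{GJM} L. A. Goldberg, M. Jerrum and P. D. MacKenzie. An $\Omega(\sqrt{\log\log n})$ lower bound for routing in optical networks. SIAM J. Comput. 27, 1998.
\bibitem{GSV} C. Gupta, J. Suomela and H. Vahidi. Rectangular matrix multiplication in the low-bandwidth model. arXiv:2606.04652, 2026.
\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. J. ACM 56(4), 2009.
\bibitem{Lei} T. Leighton. Tight bounds on the complexity of parallel sorting. IEEE Trans. Comput. 34, 1985.
\bibitem{Len} C. Lenzen. Optimal deterministic routing and sorting on the congested clique. PODC 2013. arXiv:1207.1852.
\bibitem{Nak} K. Nakano. Simple memory machine models for GPUs. IPDPS Workshops, 2012.
\bibitem{UW} E. Upfal and A. Wigderson. How to share memory in a distributed system. J. ACM 34, 1987.
\bibitem{Zuc} D. Zuckerman. Randomness-optimal oblivious sampling. Random Struct. Algorithms 11, 1997.
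\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:local}}

In this proof edges have lengths. The original edges and the links have length $1$. Let $\lambda=8T$. After processing step $t$, the sum of $\lambda^{-\mathrm{length}}$ over the edges and links at any vertex will be at most $(2m+t)/\lambda\le1/2$. Summing over walks shows that a ball of radius $r$ then has at most $2\lambda^r$ vertices.

The \emph{view} of a node at time $t$ is the set of links with an endpoint within distance $9^t$ of the node, in the union of $\pi$ and the graph built so far. Any input containing this view gives the node the same view. We maintain that, on inputs containing the exposed links, the view determines the transcript. This holds for $t=0$.

Consider step $t$, and put $r=9^{t-1}$ and $B=2\lambda^r$. A \emph{witness} for row $b$ is a node together with a possible view at time $t-1$ that makes it call $b$. It has at most $B$ links. Two distinct witnesses for $b$ cannot occur in one input that contains the exposed links: a node has only one view, and two different nodes would violate CAC. Every partial matching extends to an input. Hence two distinct witnesses that are both consistent with the exposed links contain different links with a common endpoint, and the link at that endpoint is not yet exposed.

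Call a witness for $b$ \emph{live} if it is consistent with the exposed links, has an unexposed link, and none of its endpoints has been joined to $b$ while processing step $t$. We perform $B$ rounds. In a round, every $b$ with a live witness picks one and nominates all endpoints of its links. A vertex with at most $4TB^2$ nominations is joined to the rows that nominated it. For every vertex with more nominations, we expose its link.

Each live witness for $b$, including the chosen one, shares an unexposed endpoint with the chosen one. So in each round it either ceases to be live or gains an exposed link. After $B$ rounds no witness is live. Finally, for each witness all of whose links are exposed, join its node to $b$. Such a call is made on every remaining input, so this adds at most two edges at each row.

Step $t$ exposes at most $B\cdot2Bw/(4TB^2)=w/(2T)$ links. It adds at most $B(4TB^2+2B)+2\le\lambda^{3r+2}$ edges at each vertex. We give the new edges length $6r$, which increases the sum at each vertex by at most $1/\lambda$. Every call of step $t$ now spans distance at most $r+1+6r\le8r$. The view of radius $9r$ contains the previous views of all nodes within distance $8r$, so it determines the new transcript.

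At the end the degrees are tame. Forgetting the lengths only decreases distances. \qed

\section{Proof of Lemma~\ref{lem:pool}}

There are at least $3n/4$ free positions. Conditioned on the past, a filling contains $j\le n/4$ given pairs with probability at most $(2m/n)^j$. If there are at most $M$ fillings, assigning each pair of $X$ to a filling gives the first claim with $\Lambda=2mM$.

\para{Bad vertices.}
Let $H=10TL$, and call two vertices \emph{close} if their distance in $G$ is at most $4H$. Consider a vertex $u$ and distinct pool pairs $e_1,\dots,e_\ell$, with $1\le\ell\le m3^T+4H$, each directed from a tail to a head. Let $V_i$ consist of $u$ and the endpoints of $e_1,\dots,e_{i-1}$. The sequence is a \emph{coincidence at $u$} if the tail of each $e_i$ is close to a vertex of $V_i$, and the head of $e_\ell$ is close to one of the following:
\begin{itemize}
\item a vertex of $V_\ell$ or the tail of $e_\ell$;
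\item a vertex named by some transcript whose nodes are close to $V_\ell$ and whose items all correspond to pairs among $e_1,\dots,e_{\ell-1}$.
\end{itemize}
A transcript is a ternary tree of depth at most $T$, so the number of transcripts in the second case is tame. There are thus a tame number of choices for each tail and for the last head, and at most $n$ choices for each other head. Each sequence lies in the pool with probability at most $(\Lambda/n)^\ell$. Hence $u$ has a coincidence with probability at most a tame multiple of $1/n$.

A vertex is \emph{bad} if it is within distance $2H$ of a vertex with a coincidence, in the union of $G$ and the pool. This union has tame degree, so the expected number of bad vertices is tame.

Now let $z$ be a vertex of a world whose projection is not bad, and let $\mathcal B$ be the ball of radius $2H$ around it.

\para{The ball projects injectively.}
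Consider a simple path or cycle of length at most $4H$ that starts in $\mathcal B$ and contains a link. We claim that its projection is not a closed walk. Two consecutive links on it cannot project to the same pair in opposite directions. If they did, the head of the first and the tail of the second would be the same vertex of the same copy, and a vertex has only one link.

Take the longest initial sequence $e_1,\dots,e_\ell$ of distinct projected links. If another link follows, its tail projects to a vertex of $V_\ell$ or to the tail of $e_\ell$. If none follows and the projected walk is closed, the head of $e_\ell$ is close to the starting vertex. Either case gives a coincidence, which proves the claim.

In particular, $\mathcal B$ projects injectively, and its links project to a matching $X$. For every input $\pi\supseteq X$, the projection preserves the neighborhoods of the vertices in the interior of $\mathcal B$.

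\para{Named vertices.}
Let $u$ be a node within distance $H$ of $z$. Suppose that a simple path of length at most $L$ leads from $u$ to a vertex whose projection is named by the transcript of $u$. We claim that the last link of the path, if there is one, belongs to an item of the transcript.

Suppose not. By $(*)$, we can list the projected links of the transcript's items so that each has an endpoint close to $u$ or to an earlier endpoint, and all nodes of the transcript are close to $u$ or to a listed endpoint. Append, in order, the links of the path that are not yet listed. By injectivity the last one is a new pair, and its head is close to the named vertex. This is a coincidence.

\para{The execution near $z$ is real.}
Fix $\pi\supseteq X$. We show by induction that every node within distance $H-2tL$ of $z$ has the same transcript at time $t$ as its projection has on $\pi$.

Suppose that $u$ is covered by the claim for $t-1$, and that its transcript names row $b$. By Lemma~\ref{lem:local}, a path of length at most $\rho$ leads from $u$ to a node $b'$ that projects to $b$. Its last link, if any, belongs to an item of the transcript. So some anchor projects to within distance $\rho+1$ of $b$, and a call is made. The call spans distance at most $L$, and by injectivity it goes to $b'$. Thus such nodes make the same calls in both executions. A transcript at time $t$ depends only on the previous transcripts and the calls of nodes within distance $2L$, which completes the induction.

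\para{Conclusion.}
For (a), let $z$ be the socket of the item that never fires, and let $u$ be the destination adjacent to $z$. Suppose that $u$ names the item's position at time $T$. Applying the claim about named vertices to the path from $u$ through $z$ to the item shows that the item belongs to the transcript of $u$. By $(*)$, its node is joined to $u$ by a path whose links have all fired. The unfired link then lies on a cycle of length at most $L+3$, which is impossible. Hence $x$ is lost on every input containing $X_x=X$.

For (b), suppose that two labels $x\ne x'$ fire at step $t$ by calls to $b$, possibly in different worlds. Attach the corresponding $t$-sources to the sockets for $x$ and $x'$ in one copy of some world, and attach the two displaced items to sinks. In step $t$, two different nodes call row $b$ of that copy. Take this row as $z$. The two callers have different projections and real transcripts, so the algorithm violates CAC on an actual input. \qed

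\section{Proof of Lemma~\ref{lem:grow}}

\para{Parameters.}
We omit the rounding of set sizes proportional to $n$. Put
\[
k=\lceil40T/m\rceil,\qquad \delta=\frac1{20k},\qquad \gamma=\frac{\delta}{10k},\qquad Q=\frac{2k}{\gamma^3},\qquad q_r=Q^{2^{r-1}},\qquad K=Q^{2^k}.
\]
Then $q_1\cdots q_{r-1}=q_r/Q$ and $q_1\cdots q_k<K$. For small $c$ we have $40\le k\le\frac12\log\log m$, and hence $2QK\le m$. Let $B$ be a tame bound on the size of a ball of radius $L$ in any world. Put $Z=2BKm$ and $J=4TBKQ$.

Let $t^*$ be the least time for which $E=\{x:d(x)\le t^*\}$ has at least $n/10$ labels. By (i), $|E|\le n/10+2w$. A free label is \emph{light} if $\sigma(x)$ has at most $k$ finite elements. At most $2wT/k\le n/20$ free labels are not light. For finite $t\in\sigma(x)$, the \emph{rank} of $x$ at $t$ is the number of elements of $\sigma(x)$ in $\{t,\dots,T\}$.

Divide the steps $1,\dots,t^*$ into at most $k$ consecutive \emph{phases} of at most $m/10$ steps. Choose a set $A\subseteq E$ of $\delta n$ light labels. For each phase $s$, choose a set $F_s$ of $\delta n$ light labels outside $E$ whose sets $\sigma(x)$ avoid that phase. By (i), a phase excludes at most $n/5$ labels, so we can make the sets $F_s$ disjoint.

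\para{Blocks.}
A \emph{block} is a finite set $U$ of filled copies in which some items are unlinked and some sockets are vacant. We complete it to a world by attaching a sink to every unlinked item and a $d(x)$-source to every vacant socket for $x$. Firing times in a block refer to this world. If an unlinked item with label $x$ has firing time at least $t$, and $d(x)\ge t$, then linking it to a vacant socket for $x$ changes no firing time up to $t$ in the block.

If at any point $n/Z$ labels have surprising items in a block, we stop, and the lemma is proved. Assume that this never happens.

A block of \emph{level} $0$ is one copy. A block of level $t$ is made of $J$ blocks of level $t-1$, its \emph{children}. A block of level $t$ is built from a specification $(u,V)$. The \emph{demand} $u(x)$ is the intended number of unlinked items with label $x$ per copy, and $|u|=\sum_xu(x)$. The sockets for the labels in $V$ must be left vacant in every copy. We maintain that:
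\begin{itemize}
\item $u$ is supported on light labels, and $u(x)\le q_1\cdots q_j$, where $j=|\sigma(x)\cap\{t+1,\dots,T\}|$;
\item every $x\in V$ has $u(x)=0$ and $d(x)>t$.
\end{itemize}
The whole construction is one block of level $t^*$, with $V=\emptyset$ and with $u$ the indicator of $A$. It uses $J^{t^*}$ fillings, which is tame.

\para{Level $0$.}
The multiset for the filling contains $u(x)$ items with label $x$, which stay unlinked. It contains one further item for each label of $E\setminus V$, and enough items with distinct labels outside $E\cup V$ to fill the copy. These further items are linked to the sockets of their own copy. This is possible if $|V|\le|u|\le n/2$, which we verify below. Multiplicities are at most $K\le m$.

\para{Level $t$.}
For each $r=1,\dots,k$, give $J/q_r$ of the children the \emph{mark} $r$. At least $J/2$ children are unmarked. A label with $t\notin\sigma(x)$ keeps its demand in all children. A label of rank $r$ at $t$ has demand $q_ru(x)$ in the children marked $r$, and demand $0$ in the others. This preserves its average demand.

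Build the marked children one at a time, each with the same set $V$. For each label with $u(x)>0$ and $t\in\sigma(x)$, let $f(x)$ count its unlinked items that fire at step $t$ in the children built so far. Once $f(x)\ge\gamma|U|$, where $|U|=J^t$, we \emph{cancel} $x$ by setting its demand to $0$ in the remaining children. In the end $f(x)\le(\gamma+K/J)|U|$.

Next add each such $x$ to the sets $V$ of $\lceil f(x)J/|U|\rceil\le2\gamma J$ unmarked children, going through these children cyclically. By (i), each child receives at most $8\gamma w+1\le9\gamma w$ labels. Build the unmarked children, and link the $f(x)$ items to the sockets just reserved. This is allowed because $d(x)\ge t$. Fewer than $|U|/J$ reserved sockets per label are \emph{left over}.

\para{Phases.}
A copy can leave sockets vacant only if it has as many unlinked items, so we must keep the demands from becoming too small. Consider a block $U$ whose level is the last step of phase $s$, with demand $u$. Its \emph{leaves} are its descendants at the level just before that phase. A leaf is \emph{typical} if the demand $u'$ passed down to it satisfies $\bigl||u'|-|u|\bigr|\le2\gamma n$.

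We change the specification of each leaf just before building it. Split $F_s$ into $1/\gamma$ equal parts, and add one part to the set $V$ of each leaf, using the parts cyclically. If the leaf is not typical, replace its demand by the indicator of the rest of $F_s$. Before these changes, the specification involves only labels of $A$ and of the sets $F_{s'}$ with $s'>s$, so the invariants are kept.

We show below that at most a $\gamma$ fraction of the leaves are not typical. Average demands never increase within a leaf, except for labels of earlier sets $F_{s'}$. Hence $U$ has at most $\gamma|U|$ unlinked items with each label of $F_s$, and at least $\gamma|U|$ vacant sockets for it. As the last step in building $U$, link all these items that have not fired by the end of the phase.

Each phase changes $|u|$ by at most $2\gamma n$ or resets it to $(1-\gamma)\delta n$. At every leaf we therefore have
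\[
\bigl||u|-\delta n\bigr|\le2\gamma kn=\delta n/5
\qquad\text{and}\qquad
|V|\le9\gamma wT+k\gamma\delta n\le\delta n/5 .
\]
So level $0$ is always feasible.

\para{Few items fire in one step.}
Consider a block of level $t-1$, where $t\le t^*$. We count the links between the block and its sources and sinks that fire before step $t$.

An unlinked item that fires before $t$ is surprising, since otherwise it would have been linked at the level of its firing time. There are at most $Kn/Z$ such items per copy. A source fires before $t$ only at a leftover socket, since every other vacant socket has its label in $V$ or outside $E$. There are at most $2wT/J$ leftover sockets per copy.

By $(*)$, an outside node whose transcript at time $t-1$ contains an item of the block is within distance $L$ of one of these links. The number of such nodes per copy is at most
\[
B\left(\frac{Kn}{Z}+\frac{2wT}{J}\right)\le w .
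\]
A node uses at most one link in a step. Thus at most $2w$ items per copy of the block fire at step $t$.

It follows that level $t$ links at most $\sum_r2w/q_r\le4w/Q$ items per copy. It also follows that a block of level $t$ cancels at most $2w/(\gamma q_r)$ labels of rank $r$. Each of them has $u(x)\le q_r/Q$, so cancellation lowers the average total demand by at most $2kw/(\gamma Q)$. Over a phase, at most $\gamma n$ items per copy are linked in this way, and the average total demand drops by at most $kn/(5\gamma Q)=\gamma^2n/10$.

\para{Most leaves are typical.}
Choose a uniformly random leaf of $U$. Let $u'$ be the demand passed down to it, and let $\hat u\ge u'$ be the demand it would get without cancellations. By the preceding bound and Markov's inequality, $|\hat u|-|u'|>\gamma n$ has probability at most $\gamma/10$.

The marks on the path to the leaf are independent, and $\hat u(x)$ depends only on the marks at the levels in $\sigma(x)$. Moreover $\mathbb E[\hat u(x)]=u(x)$ and $\hat u(x)\le K$. By (i), a light label shares a finite time with at most $2kw$ labels. Therefore
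\[
\operatorname{Var}|\hat u|\le|u|\cdot2kwK\le2kKn^2/m .
\]
By Chebyshev's inequality, $\bigl||\hat u|-|u|\bigr|>\gamma n$ has probability at most $2kK/(m\gamma^2)=\gamma QK/m\le\gamma/2$. So at most a $\gamma$ fraction of the leaves are not typical. This argument uses only blocks that were finished before the last step of building $U$.

\para{Finishing.}
We claim that a block at the end of phase $s$, with demand $u$, has at least $|u|-4\gamma sn$ unlinked items per copy with labels in the support of $u$. This holds at level $0$, with $s=0$. In the inductive step, a typical leaf has total demand at least $|u|-2\gamma n$, supported within the support of $u$. Ignoring the other leaves loses at most $\gamma n$ items per copy, and the links made during the phase remove at most $\gamma n$ more.

The whole construction thus has at least $\delta n-4\gamma kn=3\delta n/5$ unlinked items per copy with labels in $A$. For $x\in A$, every element of $\sigma(x)$ is at most $t^*$, and an unlinked item firing at such a time would have been linked. So all these items are surprising. A label has at most $K$ items per copy, so at least $3\delta n/(5K)\ge n/Z$ labels have surprising items. This contradicts the assumption that we never stop. \qed

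\end{document}
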